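# Trivial $\mathbb A^1$-homology without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asok proved that a smooth proper variety has trivial zeroth $\mathbb A^1$-homology if and only if it is $\mathbb A^1$-connected. Over any perfect field, we determine which smooth varieties, proper or not, have trivial $\mathbb A^1$-homology up to any given degree. The same criterion determines the $\mathbb A^1$-connectivity of a single simplicial suspension. Along the way we prove that $\mathbb G_m$-stabilization is conservative on bounded below $1$-effective $S^1$-spectra in every characteristic.

## 1. Introduction

Throughout, $k$ is a perfect field and sheaves are Nisnevich sheaves on smooth $k$-schemes.

### Previous results

Let $X$ be smooth and proper, and let $\Lambda\ne0$ be a commutative ring. Asok [As1] proved that $\mathbf H_0^{\mathbb A^1}(X,\Lambda)\to\Lambda$ is an isomorphism if and only if $X$ is $\mathbb A^1$-connected. He also proved birational invariance of $\mathbf H_0^{\mathbb A^1}(X)$ over infinite fields.

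Shimizu [Sh], assuming resolution of singularities, and Koizumi [Ko], unconditionally, strengthened both results. They showed that $\mathbf H_0^{\mathbb A^1}(X)$ is the free abelian group on the birational sheaf of $R$-equivalence classes. See also [CK, Ma]. These results require properness, and I know of no earlier criterion for general smooth varieties.

The closest results without properness are conservativity theorems. Call a motivic $S^1$-spectrum *$d$-effective* if it lies in the localizing subcategory generated by $d$-fold $\mathbb G_m$-suspensions. Bachmann and Yakerson [BY, §1] predicted that
$$\sigma^\infty:SH^{S^1}(k)\to SH(k)$$
is conservative on bounded below $1$-effective objects. Bachmann [Ba3] proved this in characteristic $0$, and for $3$-effective objects in positive characteristic. See also [Fe]. For $\mathbb Z$-acyclic smooth complex surfaces, $(\mathbb P^1)^{\wedge2}\wedge X$ is known to be $\mathbb A^1$-contractible [ADØ, Theorem 4.4.1].

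### New results

A sheaf is *birational* if it inverts dense open immersions. Call $X$ *birationally connected* if $S(k)\to S(X)$ is bijective for every birational sheaf of sets $S$. This depends only on $k(X)$ and holds for rational $X$. If $X$ has a smooth compactification $\bar X$, it is equivalent to $\mathbb A^1$-connectedness of $\bar X$ [AM, Ko].

Say that homology is *trivial up to degree $n$* if $H_0\to\Lambda$ is an isomorphism and $H_i=0$ for $1\le i\le n$.

**Theorem A.** *Let $X$ be a smooth connected $k$-scheme and let $0\le n\le\infty$. Then $\mathbf H_*^{\mathbb A^1}(X,\Lambda)$ is trivial up to degree $n$ if and only if the following three conditions hold.*

- *(a) $X$ is birationally connected.*
- *(b) The Suslin homology sheaves $\mathbf H^S_*(X,\Lambda)$ are trivial up to degree $n$.*
- *(c) For every real closure $R$ of $k$, the semialgebraic homology $H_*(X(R),\Lambda)$ is trivial up to degree $n$.*

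*For $n=0$ and $\Lambda=\mathbb Z$, condition (c) follows from (b). Thus*
$$\mathbf H_0^{\mathbb A^1}(X)=\mathbb Z\iff X\text{ is birationally connected and }\mathbf H_0^S(X)=\mathbb Z.$$

For proper $X$ and $n=0$, condition (a) is $\mathbb A^1$-connectedness and implies the other two. This case is Asok's theorem, which also holds over imperfect fields. We do not treat those here.

None of the conditions can be dropped in general.

- Parimala's example in [As1, §4] fails only (a), for $n=0$.
- The variety $\mathbb G_m$ over $\mathbb C$ fails only (b).
- For $\Lambda=\mathbb Q$, the complement in $\mathbb P^2_{\mathbb R}$ of a smooth conic with real points fails only (c).

Write $\Sigma X=S^1\wedge X$.

**Theorem B.** *Let $X$ be a pointed smooth connected $k$-scheme. Then $\Sigma X$ is $\mathbb A^1$-$(n+1)$-connected if and only if (a), (b) and (c) hold with $\Lambda=\mathbb Z$. In particular, $\mathbf H_0^{\mathbb A^1}(X)=\mathbb Z$ if and only if $\Sigma X$ is $\mathbb A^1$-simply connected.*

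**Theorem C.** *Let $E\in SH^{S^1}(k)$ be bounded below and $1$-effective. Then $E$ is $m$-connective if and only if $\sigma^\infty E$ is. Hence $\sigma^\infty$ is conservative on such objects in every characteristic.*

**Corollary D.** *If $X$ is a $\mathbb Z$-acyclic smooth complex surface, then $\Sigma X$ is $\mathbb A^1$-contractible.*

Indeed, such an $X$ is rational [GS] and has motive $\mathbb Z$ [As2, Theorem 1], so Theorem B applies with $n=\infty$. Unless $X\cong\mathbb A^2$, it is not $\mathbb A^1$-connected ([CR]; see [ADØ, §4.4]). So one suspension is optimal, and Asok's criterion is false for non-proper varieties if taken literally.

Sections 3–5 prove a detection theorem for strictly $\mathbb A^1$-invariant sheaves and deduce Theorem C. Sections 6 and 7 prove Theorems A and B.

## 2. Background

We extend sheaves by colimits to fields over $k$, local rings and henselizations. Statements about fields reduce to finitely generated ones. A *DVR* will mean a codimension one local ring of a smooth variety, or its henselization. The corresponding valuations are called *divisorial*.

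Since $k$ is perfect, a regular local ring essentially of finite type, with residue field $\kappa$ and parameters $t_i$, has henselization $\kappa[t_1,\dots,t_d]^h$.

Sections 2.1–2.3 recall Morel's theory [Mo1; Mo2, Chapters 2–5]. See also [Ba3, §2] and [Ba4].

**2.1. Contraction.** The category $\mathbf{HI}$ of strictly $\mathbb A^1$-invariant sheaves is closed under kernels, cokernels and sums of sheaves. An abelian sheaf lies in $\mathbf{HI}$ as soon as its $H^0$ and $H^1$ are $\mathbb A^1$-invariant [Mo2, Theorem 5.46].

The contraction $M_{-1}=\underline{\mathrm{Hom}}_*(\mathbb G_m,M)$ is exact, preserves sums, and has a left adjoint $M\mapsto M(1)$. The sheaf $M$ is birational if and only if $M_{-1}=0$. In that case it has no higher cohomology.

Let $M^{(d)}$ be the image of $M_{-d}(d)\to M$. It is the smallest subobject of $M$ with $d$-fold contraction $M_{-d}$. Thus $M=M^{(1)}$ means that $M$ has no nonzero birational quotient.

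For a section $b$ of $M_{-1}$ and a unit $u$, put
$$[u]b=b(u),\qquad(\langle u\rangle b)(t)=b(ut)-b(u),\qquad(\eta b)(s,t)=b(st)-b(s)-b(t).$$
Then $\langle u\rangle b-b=[u]\eta b$. Pointed maps $\mathbb G_m^{\wedge d}\to M$ factor through $\mathbf K_d^{MW}$ for $d\ge1$. Consequently the swap on $M_{-2}$ is $-\langle-1\rangle$, and
$$[ut^e]b=[u]b+[t]\sum_{i=0}^{e-1}\langle(-1)^iu\rangle b.\tag{1}$$

**2.2. Residues.** For $Y$ smooth and connected, $M(Y)$ is the subgroup of $M(k(Y))$ of elements regular in codimension one. For a divisor $Z$ with generic points $z$, the map $H^1_Z(Y,M)\to\bigoplus_z H^1_z(Y,M)$ is injective. It is bijective if $M_{-2}=0$.

If $Z=\{f=0\}$ is regular, purity gives $H^1_Z(Y,M)\cong M_{-1}(Z)$. This isomorphism commutes with transversal pullback and sends the boundary of $[f]b$ to $b|_Z$. For a DVR $\mathcal O$ with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$, we obtain
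$$0\to M(\mathcal O)\to M(K)\xrightarrow{\partial^\pi}M_{-1}(\kappa)\to0.$$
Changing $\pi$ changes $\partial^\pi$ by some $\langle u\rangle$. If $\mathcal O$ is henselian, every $\alpha\in M(K)$ has the form
$$\alpha=\alpha_0+[\pi]b,\qquad\alpha_0\in M(\mathcal O),\tag{2}$$
where $b$ is the image of $\partial^\pi\alpha$ under a coefficient field $\kappa\to\mathcal O$.

**2.3. Monogenic transfers.** There is a natural projection $\deg:H^1(\mathbb P^1_S,M)\to M_{-1}(S)$. If $f\in\mathcal O(S)[t]$ is monic and $Z=\{f=0\}$ is regular, set
$$\tau_f:M_{-1}(Z)\cong H^1_Z(\mathbb P^1_S,M)\xrightarrow{\deg}M_{-1}(S).$$
This map is natural in $M$ and commutes with base changes that keep $Z$ regular. We have $\tau_{t-a}=\mathrm{id}$. If $\alpha\in M(K(t))$ is regular at infinity, then
$$\sum_f\tau_f\partial^f\alpha=0,\tag{3}$$
where $f$ runs over monic irreducible polynomials. We do not assume that $\tau_f$ depends only on the extension $K[t]/(f)$.

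We will use *separable lifts*. Let $L=K[t]/(f)$ be a field. Let $\mathcal O$ be a henselian DVR with uniformizer $\varepsilon$ and residue field $K$, such as $K[\varepsilon]^h$. Choose a monic lift $\tilde f$ with nonzero derivative, adding $\varepsilon t$ if necessary. Then $\mathcal O'=\mathcal O[t]/(\tilde f)$ is a henselian DVR with uniformizer $\varepsilon$, generically separable over $\mathcal O$. The map $\tau_{\tilde f}$ specializes to $\tau_f$, and $M_{-1}(\mathcal O')\to M_{-1}(L)$ is surjective.

**2.4. Sheaves with transfers.** Let $\mathbf{HI}^{tr}$ be the abelian category of homotopy invariant sheaves with Voevodsky transfers. They lie in $\mathbf{HI}$ [MVW].

The heart of $SH(k)$ consists of *homotopy modules* $Q=(Q_j)$, with $(Q_{j+1})_{-1}=Q_j$. By [De1, De2], those with $\eta=0$ are exactly the homotopy modules with transfers. Their values on fields form Rost cycle modules, so $\partial_v\mathrm{tr}=\sum_{w|v}\mathrm{tr}\,\partial_w$. Every object of $\mathbf{HI}^{tr}$ is the zeroth term of such a module.

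**Lemma 2.1.** *Let $T\in\mathbf{HI}^{tr}$.*

1. *On $T_{-1}$ we have $\eta=0$, and $\tau_f=\mathrm{tr}_{L/K}$ for every field $L=K[t]/(f)$.*
2. *If $A\subset T$ is a subobject in $\mathbf{HI}$ with $A_{-d}=0$, then the subsheaf with transfers $A'$ generated by $A$ satisfies $A'_{-d}=0$.*

*Proof.* (1) Let $x$ be the class of $t$; we may assume $x\neq0$. The element $\mathrm{tr}_{L(t)/K(t)}([1-x/t]b)$ has residue $b$ at $f$, residue $-\mathrm{tr}\,b$ at $0$, and no other residues. Apply (3).

(2) The sheaf $A'$ is homotopy invariant, being a subsheaf of $T$. An element of $A'_{-d}(K)$ is a $d$-fold residue of an element of $A'(K(t_1,\dots,t_d))$, and the latter is a sum of transfers of sections of $A$. By the residue formula, the original element is a sum of transfers of sections of $A_{-d}=0$. ∎

**2.5. Three further inputs.** Let $\omega^\infty$ be right adjoint to $\sigma^\infty$.

**(L)** Suppose $k$ is infinite. Levine identifies the slice tower with the homotopy coniveau tower, for both $S^1$-spectra and $\mathbb P^1$-spectra [Le1, §§7, 9]. We use two consequences.

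- **(L1)** If $M=M^{(1)}$, every element of $M(K)$ is $\alpha(1)-\alpha(0)$ for some $\alpha\in M(K(t))$ regular at $0$ and $1$.
- **(L2)** If $\mathcal E\in SH(k)$ is effective, then $\omega^\infty(\mathcal E\wedge\mathbb G_m)$ is $1$-effective.

For (L1), the zero slice $s_0M(K)$ is computed by the simplices over $K$ semilocalized at their vertices. So the birational sheaf $\pi_0s_0M$ takes the value $M(K)/\{\alpha(1)-\alpha(0)\}$ at $K$.

**(B)** Let $F\mapsto F^{st}$ be left adjoint to the functor $Q\mapsto Q_0$ from homotopy modules to $\mathbf{HI}$. Bachmann proved that $\pi_0\Omega^3_{\mathbb P^1}\Sigma^3_{\mathbb P^1}\mathcal X$ is already the zeroth stable homotopy sheaf of any pointed motivic space $\mathcal X$ [Ba3, Theorem 1.1]. By Morel's Hurewicz theorem,
$$F_{-3}\to F^{st}_{-3}$$
is therefore an isomorphism for $F=\mathbf H_0^{\mathbb A^1}(U)(3)$, with $U$ smooth. Both sides preserve colimits. So it is an isomorphism whenever $F$ is the cokernel of a map $N'(3)\to N(3)$.

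**(R)** Let $\rho=[-1]:S^0\to\mathbb G_m$. By [Ba2], $SH(k)[\rho^{-1}]$ is equivalent to sheaves of spectra on the space of orderings of $k$, compatibly with $t$-structures. The stalk of $\Sigma^\infty X_+\wedge H\Lambda$ at a real closure $R$ has homotopy groups $H_*(X(R),\Lambda)$. Here $H\Lambda$ is the constant Eilenberg–Mac Lane spectrum.

## 3. Lifting subsheaves through contraction

Let $M\in\mathbf{HI}$. Call a subobject $N\subset M_{-1}$ *admissible* if its values on fields are stable under all $\langle u\rangle$ and all $\tau_f$.

**Proposition 3.1.** *If $N$ is admissible, there is a subobject $\Gamma\subset M$ in $\mathbf{HI}$ with $\Gamma_{-1}=N$.*

Put $C=M_{-1}/N$ and write $\bar\partial$ for residues modulo $N$. Call $\alpha$ *good* at a valuation if $\bar\partial\alpha=0$ there. This does not depend on the uniformizer. The next lemma adapts an argument from [Le2, Lemma 7.2] and [Ba3, §3].

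**Lemma 3.2.** *Let $A$ be a two-dimensional regular local ring, essentially of finite type over $k$, with parameters $s,t$. Let $\alpha\in M(\operatorname{Frac}A)$ be regular along $s=0$ and good along every prime divisor other than $t=0$. Then $\bar\partial^t\alpha\in C(A/t)$, and its value at the closed point is $\bar\partial^t(\alpha|_{s=0})$.*

*Proof.* We may henselize. Then $W=\operatorname{Spec}A$ is the henselization at the origin of $\mathbb A^1_S$, where $S=\operatorname{Spec}\kappa[s]^h$. Let $Z\subset W$ be the union of $\{t=0\}$ and the divisors along which $\alpha$ is not regular.

The divisor $Z$ meets $\{s=0\}$ only at the closed point, so it is finite over the henselian base $S$. By Nakayama's lemma, $Z\to\mathbb A^1_S$ is a closed immersion. Since $Z$ is henselian, it is its own preimage in $W$. Excision gives $H^1_Z(W,M)=H^1_Z(\mathbb P^1_S,M)$.

Let $c\in M_{-1}(S)$ be the degree of the boundary of $\alpha$. At the generic point of $S$, it equals $\partial^t\alpha$ plus monogenic transfers of elements of $N$. At the closed point, it equals $\partial^t(\alpha|_{s=0})$. ∎

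*Proof of Proposition 3.1.* For finitely generated $K$, let $\Gamma(K)\subset M(K)$ consist of the elements good at all divisorial valuations. For connected smooth $Y$, put $\Gamma(Y)=M(Y)\cap\Gamma(k(Y))$.

*Step 1: field extensions preserve $\Gamma$.* A divisorial valuation of $K'\supset K$ restricts to a trivial or a divisorial valuation of $K$. In the first case, elements of $M(K)$ have no residue. In the second, use (2) and then (1).

*Step 2: specialization preserves $\Gamma$.* Let $\mathcal O\subset K$ be a divisorial valuation ring with residue field $\kappa$. Let $\alpha\in M(\mathcal O)\cap\Gamma(K)$, and let $v$ be a divisorial valuation of $\kappa$.

Lift a transcendence basis of $\kappa(v)/k$ to $\mathcal O_v$ and then to $\mathcal O$. The lifts generate a field $k_1$ over which $K$ has transcendence degree two. By resolution of surfaces, $K/k_1$ has a regular projective model on which $\mathcal O$ is the generic local ring of a regular curve. The valuation $v$ is a closed point of that curve. Lemma 3.2 at this point, with the curve as $\{s=0\}$, shows that $\alpha|_\kappa$ is good at $v$.

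Evaluation at any field-valued point of a smooth scheme is a composite of specializations and a field extension. Hence $\Gamma$ is a subpresheaf. It is a Nisnevich sheaf because generic points lift to Nisnevich covers.

*Step 3.* Let $\alpha\in M(K(x))$ be good at all closed points of $\mathbb A^1_K$ and regular at $a,b\in K$. We claim that
$$\alpha(a)-\alpha(b)\in\Gamma(K).$$
We may assume $a=1$ and $b=0$. Let $\mathcal O\subset K$ be divisorial, with uniformizer $\pi$ and residue field $\kappa$. On $\mathbb A^1_{\mathcal O}$, the element $\alpha$ is good except possibly along $\pi=0$.

At each closed point of the special fibre, choose parameters $s,\pi$ with $\alpha$ regular along $s=0$. This is possible because the curves $s+\pi^j=0$ are pairwise distinct. Lemma 3.2 gives
$$\bar\partial^\pi\alpha\in C(\mathbb A^1_\kappa)=C(\kappa).$$
Taking $s=x$ and $s=x-1$ identifies this constant with both $\bar\partial^\pi(\alpha(0))$ and $\bar\partial^\pi(\alpha(1))$. This proves the claim.

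*Step 4: $\Gamma\in\mathbf{HI}$.* Let $D=M/\Gamma$. By the definition of $\Gamma$, a section of $D$ that vanishes generically is zero.

Let $c\in D(\mathbb A^1\times Y)$ and $K=k(Y)$. Lift the generic value of $c$ to $\alpha\in M(K(x))$. Since $c$ lifts to $M$ Nisnevich locally, $\alpha$ is good at all closed points of $\mathbb A^1_K$. Step 3 over $K(x_1,x_2)$ shows that $c(x_1)-c(x_2)\in D(\mathbb A^2\times Y)$ vanishes. Setting $x_2=0$ shows that $D$ is $\mathbb A^1$-invariant.

The subsheaf $\Gamma\subset M$ is also $\mathbb A^1$-invariant. Compare the exact sequences
$$H^0(M)\to H^0(D)\to H^1(\Gamma)\to H^1(M)\to H^1(D)$$
on $Y$ and $\mathbb A^1\times Y$. The last comparison map is split injective, so the five lemma shows that $H^1(\Gamma)$ is $\mathbb A^1$-invariant. Thus $\Gamma\in\mathbf{HI}$.

Finally, let $b\in M_{-1}(K)$. If $[x]b\in\Gamma(K(x))$, its residue $b$ lies in $N(K)$. Conversely, if $b\in N(K)$, Step 3 over $K(x)$ gives $[x]b-[1]b\in\Gamma(K(x))$. Hence $\Gamma_{-1}=N$. ∎

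## 4. Birational contractions have transfers

Levine constructed transfers on slices of loop spectra in characteristic zero [Le2]. We need the following statement in every characteristic. Its Sylow argument is that of Bass–Tate and Kato for Milnor $K$-theory.

**Proposition 4.1.** *Let $M\in\mathbf{HI}$ with $M_{-2}=0$. Then $B=M_{-1}$ has a structure of sheaf with transfers such that $\mathrm{tr}_{L/K}=\tau_f$ for every field $L=K[t]/(f)$.*

*Proof.* The sheaf $B$ is birational and $\eta=0$. So $[u]b$ is additive in $u$, and residues do not depend on uniformizers. For a DVR, write $sp:B(K)=B(\mathcal O)\to B(\kappa)$.

*Step 1: base change.* Let $f$ and $Z/S$ be as in §2.3. If $f=\prod f_i^{e_i}$ over a field-valued point $\operatorname{Spec}K'\to S$, with the $f_i$ distinct and irreducible, then
$$\tau_f(b)|_{K'}=\sum e_i\tau_{f_i}(b|_{f_i=0}).\tag{4}$$
Indeed, after henselizing $\mathbb A^1_S$ at a point of $Z$, the divisor $Z$ becomes a retract. So $b$ extends to a section $\tilde b$, and its class is the boundary of $[f]\tilde b$. The pullback of this symbol has residue $e_ib$ at $f_i$.

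Also, (3) applied to $[f/t^{\deg f}]b$ gives $\tau_f(b_L)=[L:K]b$ for $b\in B(K)$.

*Step 2: independence of the generator.* Let $L=K(x)=K(y)$. The element $(1-s)x+sy$ embeds $S_L$ in $\mathbb A^1_S$ for an open $S\subset\mathbb A^1_K$ containing $0$ and $1$. The resulting transfer of $b\in B(L)$ lies in $B(S)=B(K)$, so its values at $0$ and $1$ agree. We may therefore write $\tau_{L/K}$ for simple extensions.

*Step 3: if $K\subset E\subset L$ and $L/K$ is simple, then $\tau_{L/K}=\tau_{E/K}\tau_{L/E}$.* First suppose that $L/K$ is separable. Write $E=K(x)$ and $L=K(y)$. Let $Z\subset\mathbb A^2_K$ be the image of the finite map
$$\mathbb A^1_L\to\mathbb A^2_K,\qquad s\mapsto(s,(1-s)x+sy).$$
Its function field is $L(s)$. By §2.2, an element $b\in B(L)$ defines a class $\xi\in H^1_Z(\mathbb A^1_K\times\mathbb P^1,M)$.

The degree of $\xi$ is constant in $s$, and at $s=1$ it equals $\tau_{L/K}b$. At $s=0$, the class is supported at the point $x$, with some coefficient $r\in B(E)$. Hence $\tau_{L/K}b=\tau_{E/K}r$.

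The same construction over $E$ gives $Z'\subset\mathbb A^2_E$ and $\xi'$. At $s=0$, the class $\xi'$ is supported at the rational point $p=(0,x)$, so its coefficient is $\tau_{L/E}b$.

The étale map $q:\mathbb A^2_E\to\mathbb A^2_K$ has trivial residue extension at $p$. Write $L\otimes_KE=L\times L''$. The element $x\otimes1-1\otimes x$ is a unit in $L''$, so the image of $\mathbb A^1_{L''}$ misses $p$. Therefore $q^{-1}Z=Z'$ and $q^*\xi=\xi'$ near $p$. This gives $r=\tau_{L/E}b$.

In general, choose successive separable lifts $\mathcal O\subset\mathcal O_E\subset\mathcal O_L$. By Nakayama's lemma, $\mathcal O_L$ is also monogenic over $\mathcal O$. The identity holds on generic fibres, and so it specializes.

*Step 4: the two composites $B(K(x,y))\to B(K)$, through $K(x)$ and through $K(y)$, agree.* Filter $K(y)/K$ by steps that are separable, or purely inseparable of prime degree. By Step 3, we may assume that $E=K(y)$ is a single such step.

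If $E/K$ is separable or $E\subset K(x)$, then $E(x)/K$ is simple and Step 3 applies. Otherwise $E(x)=E\otimes_KK(x)$. The tensor product of separable lifts of $E$ and $K(x)$ is then a DVR with residue field $E(x)$. The identity holds on the generic fibre, which is separable, and it specializes.

Define $\mathrm{tr}_{L/K}$ for any finite extension by adjoining generators one at a time. Any two generating sequences can be concatenated and then reordered using Step 4, so this is well defined. It is transitive, and $\mathrm{tr}_{L/K}(b_L)=[L:K]b$.

*Step 5: zero-cycles.* For smooth $Y$, a section $b\in B(Y)$ and a zero-cycle $\gamma=\sum n_i[y_i]$ on $Y_K$, put
$$(\gamma,b)=\sum n_i\,\mathrm{tr}_{K(y_i)/K}\,b(y_i)\in B(K).$$
For a finite extension $L/K$ with projection $p:Y_L\to Y_K$, and for an arbitrary extension $K'/K$, we have
$$(p_*\gamma',b)=\mathrm{tr}_{L/K}(\gamma',b),\qquad(\gamma_{K'},b)=(\gamma,b)_{K'}.\tag{5}$$
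The first identity follows from transitivity and the degree formula. The second is clear for rational points. By (4), it is preserved under pushforward along simple extensions, and such pushforwards generate all zero-cycles.

*Step 6: for a DVR $\mathcal O$ and a finite correspondence $\gamma$ from $\operatorname{Spec}\mathcal O$ to $Y$,*
$$\Delta(\gamma):=sp(\gamma_K,b)-(\gamma_\kappa,b)=0.$$
By (5), $\Delta$ commutes with extensions of DVRs, so assume $\mathcal O$ is henselian. It suffices to treat $\gamma=g_*[\operatorname{Spec}\mathcal O_L]$, where $\mathcal O_L$ is the integral closure in a finite extension $L$ and $g:\operatorname{Spec}\mathcal O_L\to Y$. Let $e$ be the ramification index and $\lambda$ the residue field. For varying $(Y,g,b)$, the assertion is
$$sp\circ\mathrm{tr}_{L/K}=e\cdot\mathrm{tr}_{\lambda/\kappa}\circ sp.$$

We induct on $d=[L:K]$, the case $d=1$ being trivial. If $d$ is prime, then $e=1$ or $\lambda=\kappa$, so $\mathcal O_L$ is monogenic and (4) applies. If there is a proper intermediate field, use transitivity.

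In the remaining case $L/K$ is separable. Fix a prime $\ell$, and let $K'$ be the fixed field of a Sylow $\ell$-subgroup in the Galois closure. Each factor of $L\otimes_KK'$ either has degree less than $d$ over $K'$ or has a proper intermediate field. So $\Delta(\gamma)$ vanishes over the residue field $\kappa'$ of $K'$. It is therefore killed by $[\kappa':\kappa]$, which is prime to $\ell$. Since $\ell$ is arbitrary, $\Delta(\gamma)=0$.

*Step 7: correspondences.* For $\gamma\in\mathrm{Cor}(Y',Y)$ with $Y'$ connected, put
$$\gamma^*b=(\gamma_{k(Y')},b)\in B(k(Y'))=B(Y').$$
By Step 6 and (5), $(\gamma^*b)(y)=(\gamma\circ y,b)$ for every field-valued point $y$. The first identity in (5) then gives $(\beta,\gamma^*b)=(\gamma\circ\beta,b)$ for all zero-cycles $\beta$. Hence $\gamma\mapsto\gamma^*$ respects composition. It extends the presheaf structure and has the required transfers. ∎

## 5. The detection theorem

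**Theorem 5.1.** *Let $k$ be infinite and $0\ne F\in\mathbf{HI}$. Then $F$ has a nonzero map either to a birational sheaf, or to a sheaf $Q_0/A$, where $Q$ is a homotopy module and $A\subset Q_0$ is birational.*

We assume $k$ is infinite until this is proved.

**Lemma 5.2.** *Suppose $M=M^{(1)}$ and $\eta=0$ on $M_{-1}$. Let $T\in\mathbf{HI}^{tr}$, and let $\phi:M_{-1}\to T$ satisfy $\phi\tau_f=\mathrm{tr}\,\phi$ on fields. Then $\phi$ is the contraction of a map $M\to T'$ with $T'\in\mathbf{HI}^{tr}$.*

*Proof.* Choose $T'\in\mathbf{HI}^{tr}$ with $T'_{-1}=T$. By Lemma 2.1(2), its largest birational subobject is stable under transfers. Dividing by it, we may assume it is zero.

By Lemma 2.1(1), the graph of $\phi$ is admissible in $(M\oplus T')_{-1}$. Proposition 3.1 lifts it to $\Gamma\subset M\oplus T'$. The projection $\Gamma\to M$ is an isomorphism after contraction. Its kernel is thus a birational subobject of $T'$, and its cokernel is a birational quotient of $M$. Both vanish, so $\Gamma$ is the graph of the required map. ∎

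The next lemma is a case of Levine's connectedness theorem [Le1].

**Lemma 5.3.** *If $M=M^{(2)}$, then $P=M_{-1}$ satisfies $P=P^{(1)}$.*

*Proof.* We show that $N=P^{(1)}$ is admissible. It is stable under $\langle u\rangle$, because it contains every $[u]\eta a$.

By (L1), an element of $N(L)$ has the form $\alpha(1)-\alpha(0)$. Its transfer is $(\tau_f\alpha)(1)-(\tau_f\alpha)(0)$, which vanishes in the birational sheaf $P/N$.

Proposition 3.1 gives $\Gamma\subset M$ with $\Gamma_{-1}=N$. Then $\Gamma_{-2}=M_{-2}$, so $\Gamma=M$ and $N=P$. ∎

**Lemma 5.4.** *Suppose $P=M_{-1}$ satisfies $P=P^{(1)}$, and $\eta=0$ on $P$. Then every map $\phi:P\to T$ with $T\in\mathbf{HI}^{tr}$ satisfies $\phi\tau_f=\mathrm{tr}\,\phi$ on fields.*

*Proof.* Write $T=T'_{-1}$ with $T'\in\mathbf{HI}^{tr}$. For a monogenic family $Z/S$ as in §2.3, put $\delta=\phi\tau_f-\tau_f\phi$.

View $c\in P_{-1}(Z)$ as a section of $P$ over $\mathbb G_m\times Z$. Its transfer along $\mathbb G_m\times Z\to\mathbb G_m\times S$ is $\sigma\tau_f^P\sigma(c)$. Here $\sigma$ is the swap on $M_{-2}$, and $\tau_f^P$ is the transfer attached to the sheaf $P$. Since $\eta=0$, we have $\sigma=-1$. Thus $\tau_f([u]c)=[u]\tau_f^P(c)$ for $u\in\mathcal O(S)^\times$.

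The same holds for $T$, and $\tau_f^P$ is natural in $P$. Hence $\delta([u]c)=0$.

Now let $L=K[t]/(f)$ be separable over $K$, and let $\alpha\in P(L(x))$. Let $\mathcal O$ be the henselization of $\mathbb A^1_K$ at a closed point, with uniformizer $\pi$. Then $\pi$ is a uniformizer in each factor of $\mathcal O\otimes_KL$. By (2), $\delta(\alpha)=\delta(\alpha_0+[\pi]c)=\delta(\alpha_0)$ is regular on $\mathcal O$. Therefore
$$\delta(\alpha)\in T(\mathbb A^1_K)=T(K).$$
By (L1), $\delta$ vanishes on $P(L)$. The inseparable case follows by taking a separable lift. ∎

*Proof of Theorem 5.1.* Suppose first that $F\ne F^{(3)}$. Choose $d\in\{0,1,2\}$ with $F=F^{(d)}\ne F^{(d+1)}$, and put $M=F/F^{(d+1)}$. Then $M=M^{(d)}$, $M_{-d}\ne0$ and $M_{-d-1}=0$.

- If $d=0$, then $M$ is birational.
- If $d=1$, Proposition 4.1 and Lemma 5.2 give a nonzero map from $M$ to a sheaf with transfers.
- If $d=2$, Lemma 5.3 lets us apply the preceding case to $P=M_{-1}$, giving a nonzero $\phi:P\to T$. The map $\eta:P\to P_{-1}$ vanishes because its target is birational. By Lemmas 5.4 and 5.2, $\phi$ lifts to a nonzero map from $M$ to a sheaf with transfers.

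Every object of $\mathbf{HI}^{tr}$ has the form $Q_0$, so this case is settled.

Now suppose $F=F^{(3)}$. Let $J=\ker(F_{-3}(3)\to F)$ and
$$F'=\operatorname{coker}\big(J_{-3}(3)\to F_{-3}(3)\big).$$
Then $F=F'/A$ with $A_{-3}=0$. Put $Q=(F')^{st}$. By (B), the map $F'\to Q_0$ is an isomorphism on third contractions.

Every nonzero quotient $\bar Q$ of $Q$ has $\bar Q_{-3}\ne0$. Otherwise $F'=(F')^{(3)}$ would map trivially to $\bar Q_0$, and $Q\to\bar Q$ would vanish by adjunction.

If $\eta^2\ne0$ on $Q$, take $\bar Q=Q/\ker\eta^2$, and let $\bar A$ be the image of $A$ in $\bar Q_0$. By naturality of $\eta$, the image of $A_{-1}$ in $Q_{-1}$ is killed by $\eta^2$, because $A_{-3}=0$. Thus $\bar A_{-1}=0$, so $\bar A$ is birational. The map $F\to\bar Q_0/\bar A$ is nonzero on third contractions.

If $\eta^2=0$ on $Q$, then $\bar Q=Q/\eta$ is nonzero and has transfers. Let $A'\subset\bar Q_0$ be the subsheaf with transfers generated by the image of $A$. By Lemma 2.1(2), $A'_{-3}=0$. So $F\to\bar Q_0/A'$ is a nonzero map to a sheaf with transfers. ∎

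**Corollary 5.5.** *Let $k$ be infinite and $E\in SH^{S^1}(k)$ be bounded below. Suppose $[E,\Sigma^iA]=0$ for all $i$ and all birational $A\in\mathbf{HI}$. If $\sigma^\infty E$ is $m$-connective, then so is $E$.*

*Proof.* Suppose the lowest nonzero homotopy sheaf of $E$ lies in degree $j<m$. It has no nonzero map to a birational sheaf. So Theorem 5.1 gives a nonzero map $E\to\Sigma^j(Q_0/A)$ with $A$ birational. Since $[E,\Sigma^{j+1}A]=0$, this map lifts to $\Sigma^jQ_0$. But
$$[E,\Sigma^jQ_0]=[\sigma^\infty E,\Sigma^jQ]=0,$$
a contradiction. ∎

**Finite fields.** For finite $k$, let $k'=\bigcup_r k(s^{1/p^r})$, an infinite perfect field. Base change to $k'$ is $t$-exact. It is conservative on $\mathbf{HI}$, since $M(Y)\to M(Y_{k(s^{1/p^r})})$ is injective for every $r$. It commutes with $\sigma^\infty$ and preserves $1$-effectivity and condition (b). It also preserves (a), because $Y\mapsto S(Y_{k'})$ is birational whenever $S$ is. Condition (c) is vacuous. So in Theorem C, and in the sufficiency part of Theorem A, we may assume $k$ is infinite.

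*Proof of Theorem C.* The functor $\sigma^\infty$ preserves connectivity. A $1$-effective spectrum satisfies the hypothesis of Corollary 5.5, because $\Omega_{\mathbb G_m}A=A_{-1}=0$ for birational $A$. For conservativity, apply the result to the cone of a morphism. ∎

## 6. Proof of Theorem A

It suffices to treat finite $n$. Put
$$E=\operatorname{fib}(\Sigma^\infty_{S^1}X_+\to\mathbb 1)\wedge H\Lambda,\qquad\mathcal E=\sigma^\infty E.$$
Let $\widetilde M(X)\in DM^{\mathrm{eff}}(k,\Lambda)$ be the fibre of $M(X)\to\Lambda$. Triviality of $\mathbb A^1$-homology up to degree $n$ means that $E$ is $(n+1)$-connective. Condition (b) says the same of $\widetilde M(X)$. By (R), condition (c) says the same of $\mathcal E[\rho^{-1}]$.

**Necessity.** Adding transfers, stabilizing and inverting $\rho$ all preserve connectivity. This gives (b) and (c).

For (a) we follow Asok. If $S$ is a birational sheaf of sets, the free module $\Lambda[S]$ is birational and so lies in $\mathbf{HI}$. The universal property of $\mathbf H_0^{\mathbb A^1}(X,\Lambda)$ shows that $\Lambda[S(k)]\to\Lambda[S(X)]$ is bijective. Hence so is $S(k)\to S(X)$.

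**Sufficiency.** Assume $k$ is infinite. Birational sheaves have no higher cohomology, so (a) gives the hypothesis of Corollary 5.5 for $E$. It remains to prove that $\mathcal E$ is $(n+1)$-connective. We follow the strategy of [Ba1], using a variant of a computation of Levine [Le3].

**Lemma 6.1.** *Let $Q$ be a homotopy module with $Q_1=Q_1^{(1)}$. Then $Q_1(K)$ is generated by the subgroups $\tau_f(K_1^{MW}(L)\cdot Q_0(L))$, where $L=K[t]/(f)$.*

*Proof.* Let $J$ be the subgroup they generate. The operators $\langle u\rangle$ act trivially modulo $J$, since $(\langle u\rangle-1)a=[u]\eta a$.

By (L1), any element of $Q_1(K)$ is $\alpha(1)-\alpha(0)$. After a projective change of coordinate fixing $0$ and $1$, we may assume $\alpha$ is also regular at infinity. Consider $\beta=[t/(t-1)]\alpha\in Q_2(K(t))$. Its residues at $0$ and $1$ are $\alpha(0)$ and $-\alpha(1)$ modulo $J$. At any other closed point, with residue field $L$, its residue lies in $K_1^{MW}(L)\cdot Q_0(L)$. Now apply (3). ∎

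Let $\mathcal E/\rho$ be the cofibre of $\rho:\mathcal E\to\mathcal E\wedge\mathbb G_m$.

**Lemma 6.2.** *Condition (b) implies that $\mathcal E/\rho$ is $(n+1)$-connective.*

*Proof.* The object $\widetilde M(X)$ is compact and $(n+1)$-connective. So it is a retract of an object built by finitely many finite colimits from objects $M(U)[n+1]$. By continuity of motives, $X$ and this presentation descend to an infinite perfect subfield of finite transcendence degree over the prime field. Base change preserves connectivity, so we may replace $k$ by that subfield.

Suppose the lowest nonzero homotopy module $Q'$ of $\mathcal E/\rho$ lies in degree $m\le n$. The long exact sequence shows that $\rho^2Q'=0$. Hence $Q=Q'/\rho$ is nonzero. By (L2), $Q_1$ has no nonzero birational quotient.

The module $Q/\eta$ has $\Lambda$-linear transfers. By (b), all $H\Lambda$-linear maps from $\mathcal E$ or $\mathcal E\wedge\mathbb G_m$ to $\Sigma^i(Q/\eta)$ vanish for $i\le n$. So the projection $\mathcal E/\rho\to\Sigma^m(Q/\eta)$ vanishes, and $Q=\eta Q$.

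The hyperbolic element $h=2+\eta\rho$ satisfies $h\eta=0$. It follows that $h=2=0$ on $Q$. Thus each $Q_0(L)$ is a module over $W(L)/2$, where $W(L)$ is the Witt ring. Let $I(L)$ be its fundamental ideal.

Transfers on a homotopy module commute with $\eta$ and are linear over the Grothendieck–Witt ring of the base field. Applying $\eta$ to Lemma 6.1 gives
$$Q_0(K)=\sum_f\tau_f\big(I(L)\,Q_0(L)\big).$$
By iteration, for every $r$, the group $Q_0(K)$ is generated by iterated transfers of the groups $I^r(L)Q_0(L)$, with $L/K$ finite.

Fix a finitely generated $K/k$. For large $r$, we have $I^r(L)\subset2W(L)$ for all finite $L/K$:

- In characteristic $2$, $I^r(L)=0$ once $2^r>[L:L^2]=[K:K^2]$.
- Otherwise, take $r>\operatorname{cd}_2K(\sqrt{-1})$, which is finite. The Milnor conjecture [OVV] and the Arason–Pfister theorem give $I^r(L(\sqrt{-1}))=0$. The kernel of $W(L)\to W(L(\sqrt{-1}))$ is $2W(L)$.

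Hence $Q_0=0$. Since $\mathcal E/\rho$ is effective, its map to $\Sigma^mQ$ is zero. This contradicts $Q\ne0$. ∎

Now suppose that the lowest nonzero homotopy module $Q$ of $\mathcal E$ lies in degree $m\le n$. By Lemma 6.2, $\rho$ is surjective on $Q$. By (c), $Q[\rho^{-1}]=0$. Since $\mathcal E$ is a compact $H\Lambda$-module, the composite
$$\mathcal E\to\Sigma^mQ\xrightarrow{\rho^r}\Sigma^mQ\wedge\mathbb G_m^{\wedge r}$$
vanishes for some $r$. Thus $\rho^rQ=0$, so $Q=0$, a contradiction. This proves sufficiency.

**The case $n=0$, $\Lambda=\mathbb Z$.** Over a real closure $R$, the equivalence (R) gives a homotopy module with zeroth term $Y\mapsto H^0(Y(R),\mathbb Z/2)$. On it $\rho$ is invertible and $2=0$. The relation $(2+\eta\rho)\rho=0$ gives $\eta=0$, so it has transfers. Condition (b) therefore gives $H^0(X(R),\mathbb Z/2)=\mathbb Z/2$, which is (c). ∎

## 7. Proof of Theorem B

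By Theorem A and Morel's Hurewicz theorem [Mo2, Theorem 6.37], it suffices to prove that $\mathbf H_0^{\mathbb A^1}(X)=\mathbb Z$ implies $\pi_1^{\mathbb A^1}(\Sigma X)=1$. Assume the former.

In this section, *group* means a strongly $\mathbb A^1$-invariant sheaf of groups. We use three results from [Mo2, Chapters 6–7].

- The fundamental sheaf of a pointed motivic space is a group.
- For a pointed sheaf of sets $Y$, the group $F(Y)=\pi_1^{\mathbb A^1}(\Sigma Y)$ is the free group on $Y$.
- $F(\mathbb G_m^{\wedge2})=\mathbf K_2^{MW}$.

For a group $G$, put $G^Y=\underline{\mathrm{Hom}}_*(Y,G)$. The sheaf $G^Y$, the kernel of a homomorphism $G\to G'$, and the centre $Z(G)$ are groups. Indeed, they are the fundamental sheaves of $\underline{\mathrm{Map}}_*(Y,BG)$, of the fibre of $BG\to BG'$, and of $\underline{\mathrm{Map}}(BG,BG)$ at the identity.

*Step 1: $G^X=1$ if $G$ is abelian or if $G_{-1}=1$.* If $G$ is abelian, then $G^{U_+}\in\mathbf{HI}$ for every smooth $U$, and the hypothesis on $X$ applies.

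If $G_{-1}=1$, the space of pointed maps from any $\mathbb P^1\wedge\mathcal Y$ to $BG$ is contractible. The same then holds for Thom spaces of positive rank. By purity, removing a smooth closed subscheme of positive codimension does not change $G$. Stratifying closed subsets shows that $G$ is birational. So each $G^{U_+}$ is birational, and condition (a) applies.

*Step 2: for every $G$, the map $\rho^*:(G_{-1})^X\to G^X$ is injective.* Its kernel is $A^X$, where $A\subset G_{-1}$ is the group of sections $a$ with $a(-1)=1$.

For sections $a,b$ of $A$, the commutator $[a(s),b(t)]$ is a pointed function on $\mathbb G_m^{\wedge2}$. It therefore factors through $\mathbf K_2^{MW}$. The relation $[t][t]=[-1][t]$ gives
$$[a(t),b(t)]=[a(-1),b(t)]=1.$$
So $A$ is abelian, and $A^X=1$ by Step 1.

*Step 3: there is an $r$ such that $(\rho^r)^*:(G_{-r})^X\to G^X$ is trivial for every $G$.* If $k$ has positive characteristic or contains $\sqrt{-1}$, then $[-1][-1]=0$ in $K_2^{MW}(k)$, so $r=2$ works.

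For the remaining fields we use [ABEH, Theorem 1.1]. It identifies real-étale motivic spaces with sheaves of spaces on the real spectrum of $k$. It also shows that, for pointed connected $\mathcal Y$, the telescope $\mathcal Y[\rho^{-1}]$ is the real-étale localization of $\mathcal Y$.

By (c), the stalks $\Sigma X(R)$ of $(\Sigma X)[\rho^{-1}]$ are simply connected. The real spectrum of a field is profinite, so the sections over every field are simply connected as well. Hence
$$\operatorname{colim}_rF(X\wedge\mathbb G_m^{\wedge r})=1.$$
The canonical section $X\to F(X)$ therefore becomes trivial at some finite stage $r$. The universal property, applied to the groups $G^{U_+}$, proves the claim.

*Step 4: conclusion.* Steps 2 and 3 give $G^{X\wedge\mathbb G_m^{\wedge r}}=1$ for every $G$. By Step 1 applied to $G^Y$, the equality $G^{Y\wedge\mathbb G_m}=1$ implies $G^{Y\wedge X}=1$. Replacing the factors $\mathbb G_m$ one at a time, we obtain
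$$G^{X^{\wedge(r+1)}}=1.$$

Take $G=F(X)$, with canonical map $g:X\to G$. Define $c_j:X^{\wedge j}\to G$ by $c_1=g$ and $c_{j+1}=[c_j,g]$. We have just shown that $c_{r+1}=1$.

Suppose $c_{j+1}=1$. Conjugation by $c_j$ and the constant inclusion are two homomorphisms $G\to G^{(X^j)_+}$. They agree on $X$, so they are equal by freeness. Thus $c_j$ takes values in the abelian group $Z(G)$, and Step 1 gives $c_j=1$.

Descending induction gives $g=1$. Hence $F(X)=1$. ∎
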